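# Renormalization-group consistent treatment of general and crystalline condensates in the NJL model

Claude

*Autonomous unpublished manuscript*

## Abstract

The renormalization-group (RG) consistent treatment of the Nambu–Jona-Lasinio (NJL) model removes cutoff artifacts in dense quark matter, but it requires counterterms for medium divergences. Gholami, Hofmann and Buballa found these counterterms for three homogeneous scalar diquark gaps and diagonal quark masses. We solve the problem for all static, smooth, periodic mean fields, with arbitrary Dirac, color, flavor and Nambu-Gorkov structure and arbitrary vector and axial chemical potentials. The divergence is logarithmic and local, and we give it in closed form. In general it contains terms linear in the chemical potentials, which the usual quadratic subtraction misses. We then ask whether the resulting potential is bounded from below. For spin-zero condensates with attractive four-fermion couplings it is bounded on all homogeneous states. On crystals it is unbounded at every nonzero common quark chemical potential. An arbitrarily small positive gradient term restores a lower bound, valid for all crystal structures, without changing any homogeneous result.

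## I. Introduction

Quark matter at asymptotic densities is a color-flavor locked (CFL) superconductor. At neutron-star densities the strange-quark mass and the neutrality conditions put this state under stress, and many competitors appear. They include two-flavor (2SC) pairing, kaon-condensed CFL matter, spin-one pairing and crystalline (LOFF) superconductors [1], as well as inhomogeneous chiral condensates [2]. Their free energies are often compared in the NJL model [3], whose cutoff $\Lambda'\approx600$ MeV is not much larger than the relevant Fermi momenta.

Braun, Leonhardt and Pawlowski [4] showed how the resulting artifacts can be removed by demanding RG consistency. The vacuum part keeps the cutoff $\Lambda'$, while the medium part is integrated up to a scale $\Lambda\to\infty$. With pairing, the medium part diverges as $\mu^2\Delta^2\ln\Lambda$. Gholami, Hofmann and Buballa [5] computed this divergence for three flavors and constructed a finite effective action in three schemes, called massive, massless and minimal. Their derivation uses the block structure of the propagator for three constant scalar gaps. They named kaon condensation and chiral imbalance as possible extensions.

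Later work explored the phase diagram of that model [6] and renormalized the related quark-meson-diquark (QMD) model for homogeneous diquark and pion condensates [7, 8]. Several homogeneous cases have also been treated in the medium separation scheme [9]. For modulated chiral condensates, unregularized medium parts have been used in local stability analyses [10, 11]. A recent study of coexisting chiral and diquark plane waves still uses a conventional cutoff. It finds a spurious second LOFF region and leaves the RG-consistent treatment open [12].

A general treatment must answer two questions. The first is which counterterms are needed when the quasiparticle spectrum is unknown. The second is whether the subtracted potential is bounded from below, so that different states can be compared at all. This is not automatic: quark-meson models with the cutoff removed are unstable at large wave numbers [13, 14].

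We answer the first question for all sixteen Dirac channels and all crystal structures. We answer the second for all spin-zero condensates, by an explicit nonperturbative bound. Two ingredients have precedents. Fermion determinants in general backgrounds have been studied with covariant regulators [15], and the identification of the $\mu^2\Delta^2$ divergence with a kinetic term is due to Ref. [5]. For the sharp three-momentum regulator one must also control surface terms, which we do below. The instability we find is a crystalline version of the known collapse of the NJL soliton [16].

Section II defines the model and Sec. III the RG-consistent construction. The medium divergences are given in Sec. IV and stability is treated in Sec. V. Section VI lists the counterterms for specific phases, and Sec. VII concludes. The proofs are in the appendices.

## II. NJL-type model with general condensates

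### A. Mean fields and chemical potentials

In the Hartree approximation a local quark interaction leads to a Nambu-Gorkov Hamiltonian

$$
H=\boldsymbol\alpha\cdot\mathbf p+\Sigma(\mathbf x),\qquad \boldsymbol\alpha=\gamma_5\boldsymbol\sigma,\qquad \mathbf p=-i\nabla . \tag{1}
$$

It acts on spinors with $N=8N_fN_c=72$ components, and $\boldsymbol\sigma$ denotes the spin matrices. The Hermitian matrix $\Sigma$ contains the bare masses and all condensates. We assume only that it is smooth and periodic on some lattice. Constant fields are a special case. There is a unique decomposition

$$
\Sigma=\Phi+A+\boldsymbol\alpha\cdot\mathbf a+\boldsymbol\sigma\cdot\mathbf t \tag{2}
$$

into Hermitian matrices $\Phi,A,a_i,t_i$ that commute with $\boldsymbol\sigma$ and have the following properties.

| Field | Relation to $\gamma_5$ | Content |
|---|---|---|
| $\Phi$ | anticommutes | masses, scalar and pseudoscalar mesons and diquarks |
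| $A,\ a_i$ | commute | vector and axial-vector mesons and diquarks |
| $t_i$ | anticommute | tensor mesons and diquarks |

We speak of spin-zero condensates if $\Sigma=\Phi$.

The chemical potentials form a constant Hermitian matrix $\hat\mu$ that commutes with $\boldsymbol\alpha$. This allows independent color-flavor matrices $\mu_L,\mu_R$ for left- and right-handed quarks, with $-\mu_{L,R}^T$ for the conjugate fields. We write

$$
\bar\mu=\|\hat\mu\|,\qquad \dot Y\equiv i[\hat\mu,Y], \tag{3}
$$

where $\|\cdot\|$ is the operator norm.

### B. Mean-field effective potential

Let $\mathrm{tr}$ be the matrix trace, $\langle\cdot\rangle$ the spatial average, and $\mathrm{Tr}$ the operator trace per volume. The latter is the trace at fixed Bloch momentum $\boldsymbol\kappa$, integrated with $d^3\kappa/(2\pi)^3$ over the Brillouin zone.

Let $P_{k,K}$ project on $k\le|\mathbf p|<K$. These modes contribute

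$$
L_{k,K}=-\tfrac12\,\mathrm{Tr}\,F_T\big(P_{k,K}(H-\hat\mu)P_{k,K}\big),\qquad
F_T(E)=\tfrac12|E|+T\ln\big(1+e^{-|E|/T}\big) \tag{4}
$$

to the grand potential, with the trace taken in the range of the projector. The interaction also supplies a potential term $\mathcal V[\Sigma]$. For any quantity, the superscript "vac" means its value at $\hat\mu=T=0$ and fixed $\Sigma$, and "med" means the difference from that value.

## III. RG consistency

The sharp regulator of Ref. [5] removes the modes with $|\mathbf p|<k$ from the quark determinant. Integrating the mean-field Wetterich equation [17] from $k$ to zero therefore adds

$$
W_k=\lim_{K\to\infty}\big(L_{0,K}-L_{k,K}\big) \tag{5}
$$

to the potential. Appendix A shows that this limit exists. For constant $\Sigma$ it is the usual momentum integral over $|\mathbf p|<k$.

Following Ref. [4], we start from $\mathcal V$ at the scale $\Lambda'$, flow up to $\Lambda$ in vacuum, and flow down to zero in the medium. This gives

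$$
\Omega^\Lambda=\mathcal V+W_{\Lambda'}^{\rm vac}+W_\Lambda^{\rm med}+\delta\Omega^\Lambda . \tag{6}
$$

We place three requirements on the counterterm $\delta\Omega^\Lambda$.

- **(R1)** It vanishes if $[\hat\mu,\Sigma]=0$, and in particular in vacuum.
- **(R2)** For $\Lambda\to\infty$, $\Omega^\Lambda$ converges and $\Lambda\partial_\Lambda\Omega^\Lambda\to0$.
- **(R3)** For the ansatz of Ref. [5] it reduces to the minimal scheme of that work.

## IV. Medium divergences for general condensates

For 2SC pairing the medium divergence is $-(2/\pi^2)\mu^2\Delta^2\ln\Lambda$. The product $2\mu\Delta$ is a matrix element of $[\hat\mu,\Sigma]$, which suggests how to generalize it. For a unit vector $\mathbf n$ set $h=\boldsymbol\alpha\cdot\mathbf n$, and split $\Sigma$ into the parts that commute and anticommute with $h$:

$$
\Sigma_\parallel=\tfrac12(\Sigma+h\Sigma h),\qquad \Sigma_\perp=\tfrac12(\Sigma-h\Sigma h).
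$$

Define

$$
\mathcal C=\frac1{64\pi^2}\int\frac{d^2n}{4\pi}\Big\langle\mathrm{tr}\Big(\dot\Sigma_\perp^2+2i\,\dot\Sigma_\perp[\Sigma_\perp,\Sigma_\parallel]\Big)\Big\rangle
+\frac1{192\pi^2}\Big\langle\mathrm{tr}\,\dot\Sigma\,\{\alpha_i,\partial_i\Sigma\}\Big\rangle . \tag{7}
$$

In Appendix B we prove that, for every smooth periodic $\Sigma$, every $\hat\mu$ and every $T\ge0$,

$$
k\partial_kW_k^{\rm med}=-\mathcal C+O(1/k),\qquad
L_{k,K}^{\rm med}=-\mathcal C\ln\frac Kk+O(1/k). \tag{8}
$$

The second estimate is uniform in $K>k$. For constant $\Sigma$ both remainders are $O(1/k^2)$. There are thus no power divergences, and the sharp regulator produces no nonlocal divergence.

We choose $\delta\Omega^\Lambda=\mathcal C\ln(\Lambda/\Lambda')$. Then $\Lambda\partial_\Lambda\Omega^\Lambda=O(1/\Lambda)$, which is integrable in $\ln\Lambda$ and proves (R2). Requirement (R1) is evident from Eq. (7), and (R3) is checked in Sec. VI. Our first main result is the finite, RG-consistent potential

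$$
\Omega=\mathcal V+W^{\rm vac}_{\Lambda'}+\Omega^{\rm med},\qquad
\Omega^{\rm med}=\lim_{K\to\infty}\Big[L^{\rm med}_{0,K}+\mathcal C\ln\frac K{\Lambda'}\Big]. \tag{9}
$$

To obtain this form, write $L_{0,K}=(L_{0,K}-L_{\Lambda,K})+L_{\Lambda,K}$, use Eq. (8), and send first $K$ and then $\Lambda$ to infinity. Evaluating Eq. (9) requires only eigenvalues of truncated Bloch Hamiltonians and a polynomial in the fields and their gradients.

To express $\mathcal C$ through the fields of Eq. (2), let

$$
D_0Y=i[\hat\mu-A,Y],\qquad D_jY=\partial_jY+i[a_j,Y],\qquad E_j=D_0a_j+\partial_jA .
$$

The angular average, also done in Appendix B, gives $\mathcal C=\mathcal I(\hat\mu)-\mathcal I(0)$ with

$$
\mathcal I=\frac1{64\pi^2}\Big\langle\mathrm{tr}\Big[(D_0\Phi)^2+\tfrac23E_j^2+\tfrac13(D_0t_j)^2
+\tfrac{2i}3\epsilon_{ijk}(D_0t_i)\gamma_5D_jt_k+2i[\Phi,t_j]\gamma_5E_j\Big]\Big\rangle . \tag{10}
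$$

The gradients and the commutators in $E_j$ and $D_j$ come from different orders of the calculation. That they combine into gauge-covariant expressions is a check on the coefficients in Eq. (7).

## V. Stability of the effective potential

In this section we consider spin-zero condensates and define

$$
\varphi^2=\frac{\langle\mathrm{tr}\,\Phi^2\rangle}N,\qquad g^2=\langle\mathrm{tr}\,(\nabla\Phi)^2\rangle,\qquad b^2=\langle\mathrm{tr}\,\dot\Phi^2\rangle=64\pi^2\mathcal C . \tag{11}
$$

### A. Lower bound on the medium part

Choose any two auxiliary scales

$$
\Theta\ge\max(T,\,5\bar\mu,\,3\Lambda'),\qquad m\ge2\Theta .
$$

Our second main result, proved in Appendix C, is

$$
\Omega^{\rm med}\ \ge\ -\frac{N\Theta m^3}{24}-\Big(\frac{\Theta}{12m}+\frac{\bar\mu}{16\pi\Theta}\Big)g^2 . \tag{12}
$$

It holds for every amplitude, matrix structure and lattice. The coefficient of $g^2$ can be made arbitrarily small at the cost of a field-independent constant. The same appendix shows that

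$$
|W^{\rm vac}_{\Lambda'}|\le\frac{N\Lambda'^3}{24\pi^2}\,(\Lambda'+2\varphi). \tag{13}
$$

Neither inequality involves the interaction. For the rest of this section we assume that, on the fields the model allows,

$$
c_1\varphi^2-c_0\le\mathcal V\le c_2\varphi^2+c_0,\qquad c_1,c_2>0 . \tag{14}
$$

This holds for attractive four-fermion couplings and arbitrary bare masses. It excludes the 't Hooft interaction, whose cubic contribution to $\mathcal V$ is itself unbounded.

For homogeneous condensates, Eq. (12) with $m=2\Theta$ gives $\Omega^{\rm med}\ge-N\Theta^4/3$. Hence $\Omega$ is bounded from below on all constant mass and gap matrices, and it tends to $+\infty$ with $\varphi$.

### B. Collapse of three-dimensional crystals

Crystals behave differently. Let all quarks have the same chemical potential $\mu\neq0$, and let the model contain the usual scalar and pseudoscalar meson channels. Take a smooth periodic field $U(\mathbf x)\in SU(2)\subset SU(3)_f$ with winding number $\pm1$ on a cell of volume $v$. Set all diquark condensates to zero, and take the quark block of $\Phi$ to be

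$$
\Phi_\lambda(\mathbf x)=\lambda M_0\,\gamma^0\big[U(\lambda\mathbf x)P_R+U^\dagger(\lambda\mathbf x)P_L\big],\qquad P_{R,L}=\tfrac12(1\pm\gamma_5). \tag{15}
$$

For large $M_0$ the spectrum is gapped and the Dirac sea carries one baryon or antibaryon per cell [18]. Appendix D shows that, for one sign of the winding number and all large $\lambda$,

$$
\Omega^{\rm med}[\Phi_\lambda]\le-\frac{3|\mu|}{v}\,\lambda^3, \tag{16}
$$

with equality at $T=0$. By Eqs. (13) and (14) the rest of $\Omega$ is $O(\lambda^2)$. Therefore $\Omega\to-\infty$.

The cause is the same as in the soliton collapse of Ref. [16]. The unregularized medium part counts the full baryon number, while the regularized vacuum part misses most of the energy needed to create it. Since $[\hat\mu,\Phi_\lambda]=0$, no counterterm obeying (R1) can cure this.

### C. Stable formulation

We therefore add a gradient term to the vacuum action at the scale $\Lambda'$:

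$$
\Omega_z=\Omega+z\,g^2 . \tag{17}
$$

This affects neither RG consistency nor the potential of any homogeneous state.

Let $z>0$. Choose $\Theta$ so large that $\bar\mu/(16\pi\Theta)\le z/4$, and then $m$ so large that $\Theta/(12m)\le z/4$. Equations (12)–(14) give

$$
\Omega_z\ \ge\ \frac z2\,g^2+\frac{c_1}2\,\varphi^2-\text{const}. \tag{18}
$$

This holds for all $\hat\mu$ and $T$, with a constant independent of the condensates and of the lattice. In the setting of Sec. V B the condition is sharp: *$\Omega_z$ is bounded from below on all spin-zero crystals if and only if $z>0$.*

A Lorentz-invariant kinetic term, as in the QMD model, would add $z(g^2-b^2)$ instead. The extra piece only replaces $\Lambda'$ by $\Lambda'e^{64\pi^2z}$ in the logarithm of Eq. (9). Equation (18) therefore remains valid after increasing $\Theta$.

## VI. Results for specific phases

### A. Spin-zero condensates

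In the chiral basis, $\Phi$ consists of a mass matrix $M$ and symmetric gap matrices $\Delta_L,\Delta_R$ in color-flavor space. With $|Y|^2=\mathrm{tr}_{cf}\,Y^\dagger Y$, Eq. (10) becomes

$$
\mathcal C=\frac{\langle|\mu_LM-M\mu_R|^2\rangle}{8\pi^2}
+\sum_{\chi=L,R}\frac{\langle|\mu_\chi\Delta_\chi+\Delta_\chi\mu_\chi^T|^2\rangle}{16\pi^2}. \tag{19}
$$

For the ansatz of Ref. [5] the first term vanishes. Each of the six quark pairs $(i,j)$ occurs twice in each gap matrix, so

$$
\mathcal C=\frac1{4\pi^2}\sum_{(i,j)}(\mu_i+\mu_j)^2|\Delta_{ij}|^2 . \tag{20}
$$

This is the coefficient found there, which proves (R3).

The first term of Eq. (19) gives $N_c\mu_I^2M_\pi^2/(4\pi^2)$ for a charged-pion mean field $M_\pi$ at $\mu_I=\mu_u-\mu_d$. It gives $N_cN_f\mu_5^2M^2/(2\pi^2)$ for a common mass $M$ at $\mu_{R,L}=\mu\pm\mu_5$. These are the types of divergence treated separately in Refs. [8, 9].

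For kaon-condensed CFL matter, write

$$
(\Delta_\chi)_{\alpha a,\beta b}=\sum_{\gamma,c}\epsilon_{\alpha\beta\gamma}\,\epsilon_{abc}\,d^\chi_{\gamma c},\qquad \mu_{\alpha a}=\mu_\alpha+\mu_a ,
$$

with Greek flavor and Latin color indices. The pairing part of Eq. (19) is then

$$
\mathcal C_\Delta=\frac1{4\pi^2}\sum_{\chi,\gamma,c}\Big(\sum_{\alpha\ne\gamma}\mu_\alpha+\sum_{a\ne c}\mu_a\Big)^2\langle|d^\chi_{\gamma c}|^2\rangle . \tag{21}
$$

### B. Crystalline phases

Equation (19) contains no gradients. Consider any 2SC crystal $\Delta(\mathbf x)=\sum_{\mathbf q}\Delta_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}$, coexisting with any flavor-diagonal chiral modulation on a common lattice. At chemical potentials $\mu_u,\mu_d$ its counterterm is

$$
\delta\Omega^\Lambda=\frac{(\mu_u+\mu_d)^2}{2\pi^2}\sum_{\mathbf q}|\Delta_{\mathbf q}|^2\,\ln\frac\Lambda{\Lambda'} . \tag{22}
$$

This covers periodic combinations of the plane waves studied in Ref. [12]. The cutoff acts on the unrotated quark fields, so the potential cannot depend on a wave vector whose amplitude vanishes. No additional subtraction is needed to ensure this.

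### C. Spin-one condensates

For homogeneous spin-one pairing of massless quarks at a common chemical potential $\mu$, Eq. (10) gives

$$
\mathcal C=\frac{\mu^2}{48\pi^2}\,\mathrm{tr}\,\big(2a_j^2+t_j^2\big). \tag{23}
$$

If the quarks are massive, the last term of Eq. (10) can contribute as well. A simple example is a charged vector condensate with its tensor partner. In the $u,d$ quark block take

$$
\hat\mu=\nu\tau_3,\qquad \Phi=M\gamma^0,\qquad a_3=a\,\tau_1,\qquad t_3=t\,i\gamma^0\gamma_5\tau_2 .
$$

Then $E_3=-2\nu a\tau_2$ and $i[\Phi,t_3]\gamma_5=-2Mt\tau_2$. Including the conjugate block, the trace runs over 48 components, and

$$
\mathcal C=\frac1{\pi^2}\big(2\nu^2a^2+\nu^2t^2+6\,\nu M a t\big). \tag{24}
$$

The last term is linear in the chemical potential and depends on the quark mass. All three schemes of Ref. [5] subtract only terms of second order in the chemical potentials, so their direct extensions would leave this divergence uncancelled.

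## VII. Conclusion

Equations (7) and (9) extend the RG-consistent potential of Ref. [5] from three constant scalar gaps to every static, smooth, periodic mean field. For spin-zero condensates, Eq. (12) controls the medium part at arbitrary field strength. With four-fermion couplings the homogeneous problem is stable. An unrestricted search over crystals needs additional stiffness in the vacuum action, and any positive gradient term is enough.

The results are restricted to the mean-field approximation. The freedom to add finite counterterms remains, and $z$ is a parameter to be fixed from vacuum properties. We have not proved stability for vector or tensor condensates, nor that the infimum over all lattices is attained. Deciding which phase is favored in neutron stars requires a numerical minimization of Eq. (17).

## Appendix A: Existence of the integrated flow

Let $X=\Sigma-\hat\mu$ and $P=P_{0,K}$. Since $X$ is smooth,

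$$
\|(X-PXP)(i+\boldsymbol\alpha\cdot\mathbf p)^{-1}\|=O(1/K) \tag{A1}
$$

uniformly in $\boldsymbol\kappa$. The resolvents of $\boldsymbol\alpha\cdot\mathbf p+PXP$ therefore converge in norm.

Fix $\boldsymbol\kappa$. Let $\Pi=P_{0,k}$, of finite rank $d$. Let $Y=P(H-\hat\mu)P$, and let $Y'$ be its compression to $|\mathbf p|\ge k$. For $T>0$ and $\omega_n=(2n+1)\pi T$,

$$
F_T(E)=T\ln2+T\sum_n\ln|1+E/(i\omega_n)| .
$$

Jacobi's identity for complementary minors gives

$$
\mathrm{tr}F_T(Y)-\mathrm{tr}F_T(Y')=dT\ln2-T\sum_n\ln|\det B_n|,\qquad B_n=\Pi\frac{i\omega_n}{i\omega_n+Y}\Pi . \tag{A2}
$$

Each $d\times d$ matrix $B_n$ converges as $K\to\infty$. We have $\|Y\Pi\|\le c\equiv k+\|X\|$. By Jensen's inequality the Hermitian part of $B_n$ is at least $\omega_n^2/(\omega_n^2+c^2)$, so its determinant stays away from zero. Moreover,

$$
B_n=1+i\,\Pi Y\Pi/\omega_n+O(c^2/\omega_n^2).
$$

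The summand in Eq. (A2) is thus $O(\omega_n^{-2})$, uniformly in $K$ and $\boldsymbol\kappa$. Dominated convergence proves that the limit (5) exists for $T>0$.

By Cauchy interlacing, the eigenvalue counting functions of $Y$ and $Y'$ differ by at most $d$. The function $F_T-F_0$ vanishes at infinity and has total variation $2T\ln2$. The left side of Eq. (A2) is therefore within $2dT\ln2$ of its value at $T=0$, uniformly in $K$. So the limit also exists at $T=0$.

## Appendix B: Medium divergences

### 1. Expansion at large scales

Let $\Sigma_{\mathbf q}$ be the Fourier coefficients of $\Sigma$. Set $\xi=\bar\mu+\sum_{\mathbf q}\|\Sigma_{\mathbf q}\|$ and $G=(i\omega_n+\boldsymbol\alpha\cdot\mathbf p)^{-1}$. For $k>2\xi$ we have the convergent series

$$
L_{k,K}=L_{k,K}\big|_{X=0}+\sum_{r\ge1}\frac{(-1)^r}{2r}\,T\sum_n\mathrm{Tr}\,(P_{k,K}GX)^r, \tag{B1}
$$

with symmetric summation over $n$ for $r=1$.

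The term of order $r$ is a sum over $r$ harmonics with zero total wave vector. Each is a momentum integral over the region $k\le|\mathbf p+\mathbf Q_j|<K$, $j=1,\dots,r$, where the $\mathbf Q_j$ are partial sums of the wave vectors. By Eq. (5), $\partial_kW_k$ is the same integrand integrated over the boundary of the union of the balls $|\mathbf p+\mathbf Q_j|<k$. This boundary has area at most $4\pi k^2r$.

For $r\ge2$ and all $T\geq 0$, we have $T\sum_n\|G\|^r\le p^{1-r}/2$. Using this on the boundary, and with Hölder's inequality in the volume, each order $r\ge5$ contributes at most $\text{const}\times k^4(\xi/k)^r$ to $k\partial_kW_k$ and to $L_{k,K}$. These orders sum to $O(1/k)$.

For $r\le4$, Poisson summation replaces the Matsubara sum by $\int d\omega/2\pi$ with an error exponentially small in $k/T$. The terms without $\hat\mu$ then cancel in the medium part. Among the others, two classes vanish:

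- If $r$ is odd and all momenta coincide, the integrand is odd under $(\omega,\mathbf p)\to-(\omega,\mathbf p)$. This removes $r=1$ and the terms of order three with at least two factors $\hat\mu$.
- For $r=2$, the factor $\hat\mu$ commutes with $G$, and $\int d\omega\,G^2=0$.

What remains is order three with one factor $\hat\mu$, and order four. We show below that their integrands, after symmetrization, have the form $c(\mathbf n)/p^3+O(p^{-4})$ with $\mathbf n=\mathbf p/p$.

The integration region differs from a spherical shell by layers of thickness $O(|\mathbf Q_j|)$. Its inner boundary differs from a sphere by relative corrections $O(|\mathbf Q_j|/k)$. Hence such an integrand contributes $\bar c/(2\pi^2)$ to $k\partial_kW_k$ and $\bar c\ln(K/k)/(2\pi^2)$ to $L_{k,K}$, up to $O(1/k)$. Here $\bar c$ is the angular average of $c$.

The errors grow at most polynomially in the wave vectors, while $\Sigma_{\mathbf q}$ decays faster than any power. The estimates can therefore be summed, and harmonics with $|\mathbf q|\gtrsim k$ affect only the remainder. For constant $\Sigma$ all $\mathbf Q_j$ vanish and all odd orders drop out, which leaves a remainder $O(1/k^2)$.

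### 2. Third order

Let $\mathbf p_\pm=\mathbf p\pm\mathbf q/2$ and $h_\pm=\boldsymbol\alpha\cdot\mathbf p_\pm/p_\pm$. The part of $-\frac14\mathrm{Tr}|H-\hat\mu|$ quadratic in $\Sigma$ is

$$
-\frac12\sum_{E_i>0>E_j}\frac{|\Sigma_{ij}|^2}{E_i-E_j},
$$

where $E_i$ are the levels of $\boldsymbol\alpha\cdot\mathbf p-\hat\mu$. The denominators are $p_++p_--\mu_i+\mu_j$. The term linear in $\hat\mu$ therefore has the integrand

$$
-\frac18\sum_{\mathbf q}\frac{\mathrm{tr}\big((1+h_+)[\hat\mu,\Sigma_{\mathbf q}](1-h_-)\Sigma_{\mathbf q}^\dagger\big)}{(p_++p_-)^2}. \tag{B2}
$$

Both integration domains are invariant under $\mathbf q\to-\mathbf q$ and under $\mathbf p\to-\mathbf p$. Since $\Sigma_{-\mathbf q}=\Sigma_{\mathbf q}^\dagger$, the first symmetry cancels the terms with zero or two factors $h_\pm$. The second maps $h_\pm\to-h_\mp$. Thus Eq. (B2) may be replaced exactly by

$$
-\frac1{16}\sum_{\mathbf q}\frac{\mathrm{tr}\big((h_+-h_-)\{[\hat\mu,\Sigma_{\mathbf q}],\Sigma^\dagger_{\mathbf q}\}\big)}{(p_++p_-)^2}. \tag{B3}
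$$

This removes the linear divergence together with its surface term.

Now $h_+-h_-=\boldsymbol\alpha\cdot\mathbf q_\perp/p+O(p^{-3})$, where $\mathbf q_\perp=\mathbf q-\mathbf n(\mathbf n\cdot\mathbf q)$ has angular average $2\mathbf q/3$. The contribution to $k\partial_kW_k$ is

$$
-\frac1{192\pi^2}\sum_{\mathbf q}\mathrm{tr}\big(\boldsymbol\alpha\cdot\mathbf q\,\{[\hat\mu,\Sigma_{\mathbf q}],\Sigma_{\mathbf q}^\dagger\}\big)
=-\frac1{192\pi^2}\big\langle\mathrm{tr}\,\dot\Sigma\{\alpha_i,\partial_i\Sigma\}\big\rangle . \tag{B4}
$$

### 3. Fourth order

To leading order we may set $\mathbf Q_j=0$, and the sum over harmonics becomes a spatial average. Write $X=\Sigma_\perp+X_\parallel$ with $X_\parallel=\Sigma_\parallel-\hat\mu$. With $\bar G=(i\omega-ph)^{-1}$ we have $\Sigma_\perp G=\bar G\Sigma_\perp$ and

$$
\int\frac{d\omega}{2\pi}G^4=0,\qquad \int\frac{d\omega}{2\pi}G^3\bar G=-\frac1{8p^3},\qquad \int\frac{d\omega}{2\pi}G^2\bar G^2=\frac1{4p^3}.
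$$

Terms odd in $\Sigma_\perp$ are traceless, and the term $\Sigma_\perp^4$ does not depend on $\hat\mu$. The rest is

$$
\frac18\int\frac{d\omega}{2\pi}\,\mathrm{tr}\Big(4G^3\bar G\,X_\parallel^2\Sigma_\perp^2+2G^2\bar G^2(X_\parallel\Sigma_\perp)^2\Big)
=-\frac{\mathrm{tr}\,\big(i[\Sigma_\perp,X_\parallel]\big)^2}{32p^3}. \tag{B5}
$$

Insert $i[\Sigma_\perp,X_\parallel]=\dot\Sigma_\perp+i[\Sigma_\perp,\Sigma_\parallel]$ and subtract the value at $\hat\mu=0$. Together with Eq. (B4), this proves Eqs. (7) and (8).

### 4. Component form

For $\mathbf n=\mathbf e_3$, with $l=1,2$ summed,

$$
\Sigma_\perp=\Phi+\sigma_3t_3+\alpha_la_l,\qquad \Sigma_\parallel=A+\Sigma',\qquad \Sigma'=\alpha_3a_3+\sigma_lt_l .
$$

Up to terms independent of $\hat\mu$, the trace in Eq. (B5) equals

$$
\mathrm{tr}(D_0\Sigma_\perp)^2+2i\,\mathrm{tr}\big([D_0\Sigma_\perp,\Sigma_\perp]\Sigma'\big).
$$

The first term averages to $\mathrm{tr}[(D_0\Phi)^2+\frac13(D_0t_j)^2+\frac23(D_0a_j)^2]$.

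For the second, let $u_1,u_2,u_3$ be obtained from $i\,\mathrm{tr}([\Phi,t_j]\gamma_5a_j)$ by letting $D_0$ act on $\Phi$, $t_j$ and $a_j$, respectively. Their sum is the trace of a commutator and vanishes. The terms containing $\Phi$ average to

$$
\tfrac23(u_1-u_2)+\tfrac43(u_3-u_1)=2u_3 .
$$

The other terms carry a factor $\epsilon_{ijk}$. Those containing $D_0a_i$ vanish, because the other two fields appear in an anticommutator. This leaves $-\frac23\epsilon_{ijk}\mathrm{tr}\big((D_0t_i)\gamma_5[a_j,t_k]\big)$. Finally, partial integration gives

$$
\langle\mathrm{tr}\,\dot\Sigma\{\alpha_i,\partial_i\Sigma\}\rangle=\langle\mathrm{tr}\,(4\dot a_j\partial_jA+2i\epsilon_{ijk}\dot t_i\gamma_5\partial_jt_k)\rangle .
$$

Adding these contributions yields Eq. (10).

## Appendix C: Proof of the lower bound

We work at finite $K\ge2\Theta$, so that all operators are finite matrices at fixed $\boldsymbol\kappa$. Write $Y_K=P_{0,K}YP_{0,K}$ and $\|Y\|_2^2=\mathrm{Tr}\,Y^\dagger Y$.

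### 1. A resolvent estimate

Since $\Phi$ anticommutes with $\boldsymbol\alpha$,

$$
H_K^2=p^2+\Phi_K^2+J,\qquad J=(-i\boldsymbol\alpha\cdot\nabla\Phi)_K .
$$

For $\omega\ne0$ define

$$
R_0=\frac1{p^2+\omega^2},\qquad R=\frac1{p^2+\Phi_K^2+\omega^2},\qquad R_H=\frac1{H_K^2+\omega^2},
$$

$$
I(\omega)=\int_{p<K}\frac{d^3p}{(2\pi)^3}\frac1{(p^2+\omega^2)^2}\le\frac1{8\pi|\omega|}.
$$

Let $Y(\mathbf x)$ be a Hermitian periodic matrix function. From $R\le R_0$ and the Cauchy–Schwarz inequality,

$$
\|R^{1/2}Y_KR^{1/2}\|_2^2\le\mathrm{Tr}\,(Y_KR_0)^2\le\mathrm{Tr}\,Y_K^2R_0^2\le I\,\langle\mathrm{tr}\,Y^2\rangle . \tag{C1}
$$

The spin trace gives $\langle\mathrm{tr}(-i\boldsymbol\alpha\cdot\nabla\Phi)^2\rangle=g^2$. Hence $w=R^{1/2}JR^{1/2}$ obeys $\|w\|_2^2\le Ig^2$.

The matrix $1+w=R^{1/2}R_H^{-1}R^{1/2}$ is positive definite, so we may set $Z=R^{1/2}(1+w)^{-1/2}$. Then

$$
R_H=ZZ^\dagger=R-RJR+Zw^2Z^\dagger,\qquad \|Z\|\le1/|\omega|,\qquad\|H_KZ\|\le1 . \tag{C2}
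$$

Let $C=Z^\dagger Y_KZ$. In an eigenbasis of $w$, the matrix $C-R^{1/2}Y_KR^{1/2}$ has entries

$$
C_{ij}\Big[1-\sqrt{(1+w_i)(1+w_j)}\Big].
$$

A geometric mean lies between its arguments, so the square of the bracket is at most $w_i^2+w_j^2$. The Hilbert–Schmidt norm of this matrix is thus at most $\sqrt2\,\|C\|\,\|w\|_2$. With Eq. (C1),

$$
\|R_H^{1/2}Y_KR_H^{1/2}\|_2=\|C\|_2\le I^{1/2}\Big(\langle\mathrm{tr}\,Y^2\rangle^{1/2}+\sqrt2\,\|C\|\,g\Big). \tag{C3}
$$

We use this twice. First take $Y=1$ and $\omega=m$, so that $\|C\|\le m^{-2}$. For $m\ge2\Theta$ we have $e^{-|E|/\Theta}\le(1+E^2/m^2)^{-2}$. Hence

$$
\vartheta\equiv\mathrm{Tr}\,e^{-|H_K|/\Theta}\le m^4\,\mathrm{Tr}\,R_H^2\le\frac1{4\pi}\Big(Nm^3+\frac{2g^2}m\Big). \tag{C4}
$$

Next take $Y=\dot\Phi$. Then $Y_K=i[\hat\mu,H_K]$, and Eq. (C2) gives $\|C\|\le2y$ with $y=\bar\mu/|\omega|$. Hence

$$
\|R_H^{1/2}\dot\Phi_KR_H^{1/2}\|_2^2\le I\,(b+2\sqrt2\,yg)^2\le I\,(1+y)(b^2+8yg^2). \tag{C5}
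$$

### 2. Expansion in the chemical potentials

Define $f(s)=\mathrm{Tr}\,F_\Theta(H_K-s\hat\mu)$. The function $F_T$ increases with $T$, and $F_\Theta-F_0\le\Theta e^{-|E|/\Theta}$. Taylor's theorem therefore gives

$$
-2L^{\rm med}_{0,K}\le\Theta\vartheta+|f'(0)|+\tfrac12\max_{0\le s\le1}f''(s). \tag{C6}
$$

From now on $\omega$ runs over the Matsubara frequencies at temperature $\Theta$, so $y\le1/(5\pi)$. We need the two sums

$$
\Theta\sum_\omega yI\le\frac{\bar\mu}{32\pi\Theta},\qquad
\Theta\sum_\omega I=\frac1{8\pi^2}\Big[\int_0^K\frac{dp}p\tanh\frac p{2\Theta}-\tanh\frac K{2\Theta}\Big]\le\frac{\ln(K/\Theta)}{8\pi^2}. \tag{C7}
$$

The last step bounds the integral by $1+\ln(K/2\Theta)$ and uses $\tanh(K/2\Theta)\ge\tanh1$.

The first derivative is $f'(0)=-\Theta\sum_\omega\mathrm{Tr}\,\hat\mu H_KR_H$. Insert Eq. (C2). Both $\hat\mu$ and $R$ commute with $\boldsymbol\sigma$ and $\gamma_5$. Each term of $\hat\mu(\boldsymbol\alpha\cdot\mathbf p+\Phi_K)(R-RJR)$ is either linear in $\boldsymbol\sigma$ or anticommutes with $\gamma_5$, and so is traceless. Only $Zw^2Z^\dagger$ contributes, and

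$$
|f'(0)|\le\Theta\sum_\omega y\,\|w\|_2^2\le\frac{\bar\mu g^2}{32\pi\Theta}. \tag{C8}
$$

For the second derivative let $S_s=(i\omega+H_K-s\hat\mu)^{-1}$. Using $[\hat\mu,S_s]=iS_s\dot\Phi_KS_s$, we find

$$
f''(s)=-\Theta\sum_\omega\mathrm{Tr}(\hat\mu S_s)^2
=\mathrm{Tr}\,\hat\mu^2F_\Theta''(H_K-s\hat\mu)+\frac\Theta2\sum_\omega\mathrm{Tr}\,(S_s\dot\Phi_KS_s)^2 . \tag{C9}
$$

We have $0\le F''_\Theta\le e^{-|E|/\Theta}/\Theta$, and $s\hat\mu$ shifts each eigenvalue by at most $\bar\mu$. The first term is thus at most $\bar\mu^2e^{\bar\mu/\Theta}\vartheta/\Theta\le\Theta\vartheta/20$.

In the second term use $S_s=(1+sS_s\hat\mu)S_0=S_0(1+s\hat\mu S_s)$, $\|S_s\|\le1/|\omega|$ and $|S_0|=R_H^{1/2}$. Equation (C5) gives

$$
|\mathrm{Tr}(S_s\dot\Phi_KS_s)^2|\le I(1+y)^5(b^2+8yg^2)\le I\big[b^2+y(6b^2+12g^2)\big],
$$

because $(1+y)^5\le1+6y\le3/2$ in the allowed range of $y$. Collecting terms in Eq. (C6),

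$$
L^{\rm med}_{0,K}+\mathcal C\ln\frac K{\Lambda'}\ \ge\ -\frac{41}{80}\Theta\vartheta-\frac{\bar\mu g^2}{16\pi\Theta}
+\frac{b^2}{64\pi^2}\Big(\ln\frac\Theta{\Lambda'}-\frac{3\pi\bar\mu}{2\Theta}\Big). \tag{C10}
$$

The terms in $\ln K$ have cancelled exactly. The last bracket is at least $\ln3-3\pi/10>0$. Inserting Eq. (C4), using $41/(320\pi)<1/24$ and letting $K\to\infty$ proves Eq. (12).

### 3. Vacuum part

Let $P=P_{0,K}$, $\Pi=P_{0,\Lambda'}$ and $\rho=\mathrm{Tr}\,\Pi=N\Lambda'^3/(6\pi^2)$. In vacuum, $-4L$ is the trace norm of the truncated Hamiltonian. The two Hamiltonians in Eq. (5) differ by

$$
\Pi\,\boldsymbol\alpha\cdot\mathbf p+\Pi\Phi P+(P-\Pi)\Phi\Pi .
$$

The first term has trace norm at most $\rho\Lambda'$. Each of the others has trace norm at most $\|\Pi\|_2\|\Pi\Phi\|_2=\rho\varphi$. The triangle inequality gives Eq. (13).

## Appendix D: Quark number of the collapsing crystal

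Without pairing the two Nambu-Gorkov blocks contribute equally, so we keep only the quark block and drop the factor $1/2$ in Eq. (4).

We use the following index theorem [19]. Consider $\boldsymbol\sigma\cdot\mathbf p$ on a three-torus at generic Bloch momentum, and a smooth map $U$ to $SU(2)$. Along the straight path from $\boldsymbol\sigma\cdot\mathbf p$ to $U\boldsymbol\sigma\cdot\mathbf p\,U^\dagger$, the spectral flow equals the winding number of $U$, up to a sign fixed by orientation. The spectral flow is the net number of levels crossing zero upward.

Choose $M_0\ge2\sup_{\mathbf x}\|\boldsymbol\alpha\cdot U\nabla U^\dagger\|$ and define

$$
\mathcal H(u,r)=\boldsymbol\alpha\cdot\big(\mathbf p-ir\,P_RU\nabla U^\dagger\big)+uM_0\gamma^0,\qquad 0\le u,r\le1 .
$$

The total spectral flow around this square vanishes. Its four edges behave as follows.

- At $r=0$, $\mathcal H^2=p^2+u^2M_0^2>0$, so there is no crossing.
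- At $u=1$, $|\mathcal H|\ge M_0/2$, so there is no crossing.
- At $u=0$, the index theorem gives a flow of $\pm1$ for each of the three colors.
- At $r=1$, the unitary map $UP_R+P_L$ relates $\mathcal H$ to $\boldsymbol\alpha\cdot\mathbf p+u\Phi_1$.

Thus $\boldsymbol\alpha\cdot\mathbf p+\Phi_1$ has a gap of at least $M_0/2$, and switching on $\Phi_1$ produces a spectral flow of $\pm3$.

For large $K$, Eq. (A1) shows that a gap of $M_0/4$ persists along the straight path from $\Phi_1$ to $P_{0,K}\Phi_1P_{0,K}$. The truncated Hamiltonian $H_K$ therefore has the same spectral flow. The free truncated spectrum is symmetric, so $\mathrm{Tr}\,\mathrm{sgn}H_K=\pm6/v$.

Rescaling by $\lambda$ multiplies the gap by $\lambda$ and the density of cells by $\lambda^3$. For $\lambda M_0>4|\mu|$, $T=0$ and large $K$,

$$
L^{\rm med}_{0,K}=-\tfrac12\mathrm{Tr}\big(|H_K-\mu|-|H_K|\big)=\frac\mu2\,\mathrm{Tr}\,\mathrm{sgn}H_K=\pm\frac{3\mu\lambda^3}v .
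$$

Reversing the winding number reverses the sign. Since $\mathcal C=0$ here, and raising $T$ only lowers $L_{0,K}$, Eq. (16) follows.
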